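\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\oM}{\overline{M}}
\newcommand{\wM}{\widetilde{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\codim}{codim}

\title[The Chow ring of $\oM(3,6)$ from its strata]{The Chow ring of the moduli
  space of six lines in the plane from its boundary strata}
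\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Schock's theorem that the Chow ring of each small
  resolution of $\overline{M}(3,6)$ is generated by the boundary divisors, subject
  only to cross-ratio relations and the vanishing of empty intersections. Every
  boundary stratum is a hyperplane arrangement complement, and the interior is
  obtained from such a complement by deleting two copies of $M_{0,6}$. It follows
  that the strata compute Chow groups in the way that cells compute homology. The
  argument is integral and treats all small resolutions at once. We also recover
  the ranks, the Picard groups, the comparison with homology, and the Chow ring of
  $\overline{M}(3,6)$ itself, without using a computer.
\end{abstract}

\maketitle

\section{Introduction}

Six labeled lines in $\bP^2$, no three through a point, have a four-dimensional
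moduli space $M(3,6)$. Its compactification $\oM(3,6)$ by stable pairs
\cite{HKT} is also Kapranov's Chow quotient of the Grassmannian $G(3,6)$
\cite{Kap}. Luxton \cite{Lux} described its boundary and showed that it is normal
with 15 singular points. Each of these points has two small resolutions.

Schock \cite{Sch1} proved that the Chow rings of the resulting smooth fourfolds
have presentations like the one found by Keel for $\oM_{0,n}$, and deduced a
description of $A^*(\oM(3,6))$. In this paper we read these results off directly
from the boundary stratification.

\subsection{Summary of results}

\subsubsection{Strata}

In Section \ref{sec:strata} we show that the boundary strata of a small resolution
are complements of hyperplane arrangements. We also show that products of
cross-ratios supply all units on the strata and local equations for all boundary
divisors (Proposition \ref{prop:strata}).

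\subsubsection{Intersection theory}

In Section \ref{sec:small} we prove the main theorem, Theorem \ref{thm:main}. The
proof rests on two observations about Rost's cycle complex, which extends the usual
presentation of the Chow groups to the left.
\begin{enumerate}
\item Exactness of this complex below the top dimension holds for affine space. It
  is preserved by deleting a hypersurface with the same property. Hence it holds
  for all of our strata.
\item If it holds for all strata of a variety, then the Chow groups are generated
  by the closed strata, and the only relations are divisors of units on strata.
\end{enumerate}
Since our units are products of cross-ratios, these relations are multiples of the
linear relations in the theorem, and the presentation follows.

In Section \ref{sec:singular} we deduce the description of $A^*(\oM(3,6))$ (Theorem
\ref{thm:singular}). Its generation in degree one, a computer calculation in
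\cite{Sch1}, is proved by hand.

\subsubsection{Inputs}

We start, as \cite{Sch1} does, from the modular interpretation of $\oM(3,6)$ and
Luxton's description of its boundary and singular points. These are stated in
Section \ref{sec:boundary}, and they make no assertion about Chow groups. No result
proved in \cite{Sch1} or \cite{Sch2} is used. The other topics of \cite{Sch1},
namely the blowup construction, the $\psi$-classes and the log canonical property,
are not needed and are not treated here.

\subsection{Moduli of stable pointed rational curves}

Keel \cite{Keel} computed $A^*(\oM_{0,n})$ by blowups. Relations among strata can
also be obtained from units by extending the localization sequence. Bae and Schmitt
\cite{BS} did this for prestable curves using higher Chow groups, and Newman
\cite{New} reproved Keel's theorem in this way.

Morel and Sawant \cite{MS} introduced cellular structures whose cells need only be
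cohomologically trivial. Hennig \cite{Hen} applied these to $\oM_{0,n}$, and Liu
and Peng \cite{LP} to wonderful models, with arrangement complements as cells. Our
Lemmas \ref{lem:deletion} and \ref{lem:cells} are elementary forms of these ideas,
and we claim no novelty for them. What we add is that the method reaches
$\oM(3,6)$, with very little to check.

\subsection{Moduli of six lines in the plane}

We know of two earlier proofs of the main theorem, both by Schock. The first
\cite{Sch1} constructs one small resolution from $\bP^2\times\bP^2$ by five rounds
of blowups. It then checks, center by center, that the relations given by Keel's
blowup formula follow from the expected ones. Finally it transports the result to
the other resolutions one singular point at a time.

The second \cite{Sch2} develops a theory of quasilinear tropical fans and
varieties. It includes Poincar\'e duality for these fans, which depends on toric
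weak factorization. That proof gives more, since it covers every tropical
compactification of $M(3,6)$. The idea of building a variety from a linear one by
deleting well-behaved hypersurfaces comes from \cite{Sch2}, where the deletions are
followed through tropical modifications. Here a deletion costs one exact sequence,
and neither fans nor blowup formulas appear.

\subsubsection*{Conventions}

We work over an algebraically closed field $\Bbbk$. Beyond the results quoted in
Section \ref{sec:boundary}, the characteristic plays no role. Chow groups have
integer coefficients. An \emph{arrangement complement} is the complement of finitely
many hyperplanes in an affine space.

\section{Boundary and resolutions} \label{sec:boundary}

\subsection{Boundary}

\subsubsection{Stable hyperplane arrangements} \label{sec:pieces}

We recall the following from \cite{Kap,HKT,Ale}. Represent six lines
$\ell_1,\dots,\ell_6$ by the columns of a $3\times6$ matrix, with maximal minors
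$p_I$. The hypersimplex $\Delta(3,6)\subset\mathbf{R}^6$ has one vertex for each
triple $I$, namely its indicator vector. We write $x_{ij}=x_i+x_j$, and so on.

A point of $\oM(3,6)$ determines a tiling of $\Delta(3,6)$ by matroid polytopes. For
each tile it determines an arrangement of six lines with that matroid, which we call
a \emph{piece}. If the point is the limit of a $\Bbbk((t))$-point of $M(3,6)$, then
the tiling is the regular subdivision induced by $I\mapsto\val p_I$, and each piece
is the limit of the arrangement in suitable coordinates.

Restriction to $\ell_i$ gives a morphism $r_i:\oM(3,6)\to\oM_{0,5}$. Forgetting one
of the five points then gives a morphism
\begin{equation} \label{eq:f}
  f:\oM(3,6)\longrightarrow\oM_{0,4}=\bP^1 ,
\end{equation}
where the boundary of $\oM_{0,4}$ is $\{0,1,\infty\}$.

\subsubsection{Boundary divisors and singularities}

A \emph{stratum} is a nonempty locus of points lying on exactly a given set of
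boundary divisors. The interior counts as a stratum. We write $D^\circ$ for the
open stratum of a boundary divisor $D$.

\begin{theorem}[Luxton {\cite[Section 4.2]{Lux}}] \label{thm:luxton}
  The variety $\oM(3,6)$ is normal and projective, and its boundary has the
  following structure.
  \begin{enumerate}
  \item There are 65 boundary divisors. For each one, $D^\circ$ is the locus with
    the tiling listed below. The listed isomorphism is given on $D^\circ$ by the
    moduli of the pieces, and it identifies the strata in $D$ with the products, or
    fiber products, of the usual strata of the factors.
    \begin{enumerate}
    \item There are 20 divisors $D_{ijk,lmn}\cong\oM_{0,6}$, with tiles
      $\{x_{lmn}\le2\}$ and $\{x_{ijk}\le1\}$.
    \item There are 15 divisors
      $D_{ij,klmn}\cong\oM_{0,5}\times_{\oM_{0,4}}\oM_{0,5}$, with tiles
      $\{x_{ij}\le1\}$ and $\{x_{klmn}\le2\}$.
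    \item There are 30 divisors $D_{ij,kl,mn}=D_{kl,mn,ij}\cong(\oM_{0,4})^3$, with
      tiles $\{x_{ij}\le1,\ x_{ijkl}\le2\}$ and its two images under cyclic
      permutation of the three pairs.
    \end{enumerate}
  \item A set of boundary divisors has a common point if and only if its members
    meet pairwise, and then its intersection is irreducible. Up to relabeling, the
    pairs that meet are: $D_{123,456}$ with each of $D_{145,236}$, $D_{456,123}$,
    $D_{12,3456}$, $D_{45,1236}$, $D_{12,34,56}$; $D_{12,3456}$ with $D_{34,1256}$
    or $D_{12,34,56}$; and $D_{12,34,56}$ with $D_{12,56,34}$.
  \item Outside 15 points $P=P_{ij,kl,mn}$, the variety is smooth and the boundary
    has simple normal crossings. The boundary divisors through $P$ are
    \begin{gather*}
      F_1=D_{ij,klmn},\quad F_2=D_{kl,ijmn},\quad F_3=D_{mn,ijkl},\\
      G_1=D_{ij,kl,mn},\quad G_2=D_{ij,mn,kl},
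    \end{gather*}
    and $F_1\cap F_2\cap F_3=G_1\cap G_2=\{P\}$. \'Etale locally, $P$ is the origin
    in the variety of $2\times3$ matrices $(z_{\alpha\beta})$ of rank at most one.
    Here $G_\alpha$ is the zero locus of row $\alpha$ and $F_\beta$ that of column
    $\beta$, so that $\dv z_{\alpha\beta}=G_\alpha+F_\beta$.
  \end{enumerate}
\end{theorem}

The stable arrangements are drawn in \cite[Section 5.7.4]{Ale}, and the complex in
(2) first appeared in \cite[Section 5]{SS}. The moduli of the pieces in (1) are as
follows.
\begin{enumerate}
\item[(a)] In the first piece, $\ell_l,\ell_m,\ell_n$ pass through a point $O$. The
  point of $M_{0,6}$ is the pencil of lines through $O$, marked by these three lines
  and by the lines to the vertices of the triangle $\ell_i\ell_j\ell_k$. The second
  piece is rigid.
\item[(b)] The first piece has $\ell_i=\ell_j$ and is a point of
  $M(3,5)\cong M_{0,5}$. In the second, $\ell_k,\ell_l,\ell_m,\ell_n$ are concurrent,
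  and the five points on $\ell_i$ give a point of $M_{0,5}$. In both pieces these
  four lines cut out the same cross-ratio on $\ell_i$.
\item[(c)] In the first piece, $\ell_i=\ell_j$ passes through $\ell_k\cap\ell_l$. Its
  modulus is the cross-ratio cut out on $\ell_m$ by $\ell_i,\ell_k,\ell_l,\ell_n$.
  The other two pieces are similar.
\end{enumerate}

\subsection{Resolutions} \label{sec:resolutions}

Partition the singular points into two sets $S_1,S_2$. Blow up $F_1$ in a
neighborhood of each point of $S_1$, and $G_1$ in a neighborhood of each point of
$S_2$. These blowups are isomorphisms away from the singular points, so they glue to
a proper birational morphism
\[
  \pi:\wM_{S_1,S_2}(3,6)\longrightarrow\oM(3,6).
\]
These are the small resolutions considered in \cite{Sch1}. We write $\wM_1(3,6)$
for the one with $S_2=\emptyset$, and we use the same symbol for a boundary divisor
and its strict transform.

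Over the local model, the resolution is covered by copies of $\bA^4$. Up to
permuting rows and columns, the coordinates and the divisors they define are
\begin{equation} \label{eq:charts}
  \begin{array}{lll}
    P\in S_1: & z_{11},\ z_{12},\ z_{13},\ z_{21}/z_{11}; & F_1,\ F_2,\ F_3,\ G_2;\\[2pt]
    P\in S_2: & z_{11},\ z_{21},\ z_{12}/z_{11},\ z_{13}/z_{11}; & G_1,\ G_2,\ F_2,\ F_3.
  \end{array}
\end{equation}
Thus the resolution is smooth and its boundary has simple normal crossings. For
$P\in S_1$ the fiber is $L_P=F_1\cap F_2\cap F_3\cong\bP^1$, and $G_1\cap G_2$ is
empty. For $P\in S_2$ the fiber is $\Pi_P=G_1\cap G_2\cong\bP^2$, and
$F_1\cap F_2\cap F_3$ is empty.

The strata of the resolution are therefore the torus orbits in these fibers,
together with the strata of $\oM(3,6)$ other than the singular points. A nonempty
intersection of boundary divisors is still irreducible. Indeed, either it is a
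coordinate subspace of a fiber, or it has no component in a fiber and Theorem
\ref{thm:luxton}(2) applies.

\section{Strata and cross-ratios} \label{sec:strata}

On $M(3,6)$, the maps \eqref{eq:f} are the \emph{cross-ratios}
\[
  f=\frac{p_{ijk}\,p_{ilm}}{p_{ijl}\,p_{ikm}} .
\]
If $f$ is a cross-ratio, so is $1-f$. Let $\Lambda$ be the group of units on $M(3,6)$
generated by the cross-ratios and the nonzero constants. We will use the following
remark several times.
\begin{itemize}
\item[$(*)$] If five points on a line have coordinates $\infty,0,1,s,s'$, then $s$,
  $s'$, $1-s$, $1-s'$ and $s-s'=s(1-s'/s)$ are products of their cross-ratios.
\end{itemize}

\subsection{The interior}

Each point of $M(3,6)$ has a unique representative
\[
  \begin{bmatrix}
    1&0&0&1&a&b\\
    0&1&0&1&c&d\\
    0&0&1&1&1&1
  \end{bmatrix}.
\]
The minors indexed by $\mathcal N=\{123,124,125,126,134,234\}$ equal $\pm1$. Up to
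sign, the remaining 14 minors $u_I$ are the twelve linear functions
\[
  a,\ b,\ c,\ d,\quad 1-a,\ 1-b,\ 1-c,\ 1-d,\quad a-b,\ c-d,\ a-c,\ b-d
\]
and the two quadrics
\[
  q_1=ad-bc,\qquad q_2=(1-a)(1-d)-(1-b)(1-c).
\]
Let $V\subset\bA^4$ be the complement of the twelve hyperplanes, and let
$Q_i=\{q_i=0\}\subset V$.

\begin{proposition} \label{prop:interior}\
  \begin{enumerate}
  \item The hypersurfaces $Q_1,Q_2$ are disjoint and isomorphic to $M_{0,6}$, and
    $M(3,6)=V\setminus(Q_1\sqcup Q_2)$.
  \item Every unit on $M(3,6)$ lies in $\Lambda$, and the $u_I$ are a basis of
    $\Lambda/\Bbbk^*$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  (1) On $Q_1$ put $s=a/b=c/d$. The inequalities defining $V$ say exactly that
  $0,1,a,c,s$ are distinct, so $Q_1\cong M_{0,6}$. Applying $z\mapsto1-z$ to all four
  coordinates preserves $V$ and exchanges $Q_1$ with $Q_2$. If $q_1=q_2=0$, then
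  $ad=bc$ and $a+d=b+c$. This gives $(a-b)(a-c)=0$, which is impossible on $V$.

  (2) The $u_I$ are the irreducible equations of the complement of $M(3,6)$ in
  $\bA^4$, so they are a basis of the units modulo constants. On
  $\ell_1,\ell_2,\ell_3,\ell_4$ the five points are $\infty,0,1,s,s'$, where $(s,s')$
  is respectively
  \[
    (c,d),\qquad(a,b),\qquad\Bigl(\frac ac,\frac bd\Bigr),\qquad
    \Bigl(\frac{1-a}{1-c},\frac{1-b}{1-d}\Bigr).
  \]
  By $(*)$, all the $u_I$ lie in $\Lambda$.
\end{proof}

\subsection{Orders of vanishing}

For a boundary divisor $D$, set $w_D(I)=1$ if $p_I$ vanishes on the first piece of a
point of $D^\circ$, and $w_D(I)=0$ otherwise. For the three kinds of divisors, $w_D$
is the restriction to the vertices of $\Delta(3,6)$ of the respective convex function
\begin{equation} \label{eq:w}
  \max(0,\,x_{lmn}-2),\qquad\max(0,\,x_{ij}-1),\qquad
  \max(0,\,x_{ij}-1,\,x_{ijkl}-2).
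\end{equation}

\begin{lemma} \label{lem:orders}\
  \begin{enumerate}
  \item If $u=\prod p_I^{n_I}\in\Lambda$, then $\ord_Du=\sum n_Iw_D(I)$.
  \item Along each boundary divisor, some cross-ratio vanishes to order one.
  \item Near a singular point, each $z_{\alpha\beta}$ is a unit times a cross-ratio.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $A$ be a matrix for the first piece of a point of $D^\circ$, and let $A'$ be a
  general matrix. Any three columns of $A$ have rank at least two, so
  $\val p_I(A+tA')=w_D(I)$. The domains of linearity of \eqref{eq:w} are the tiles of
  $D$. Hence the arc $A+tA'$ has its limit in $D^\circ$. If it meets $D$ with
  multiplicity $\mu\geq1$, then
  \[
    \sum n_Iw_D(I)=\mu\ord_Du\qquad\text{for all }u=\textstyle\prod p_I^{n_I}\in\Lambda .
  \]
  Take the cross-ratio $u_0=p_{612}\,p_{635}/(p_{613}\,p_{625})$. The left side equals
  $1$ for each of $D_{345,126}$, $D_{12,3456}$ and $D_{12,34,56}$. By symmetry
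  $\mu=1$ for every $D$, which proves (1) and (2).

  By (1), $u_0$ has order zero along $D_{34,1256}$, $D_{56,1234}$ and $D_{12,56,34}$.
  So near $P_{12,34,56}$ its divisor is $F_1+G_1=\dv z_{11}$. By normality,
  $z_{11}/u_0$ is a unit there. Permuting the pairs $12,34,56$ acts transitively on
  the six divisors $F_\beta+G_\alpha$, and (3) follows.
\end{proof}

\subsection{Boundary strata}

\begin{proposition} \label{prop:strata}
  Let $S$ be a stratum of a small resolution of $\oM(3,6)$.
  \begin{enumerate}
  \item If $S\neq M(3,6)$, then $S$ is isomorphic to an arrangement complement.
  \item Every unit on $S$ is the restriction of an element of $\Lambda$ that is
    invertible along $S$.
  \item Every boundary divisor containing $S$ is defined near $S$ by an element of
    $\Lambda$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  The interior is covered by Proposition \ref{prop:interior}.

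  Suppose $S$ lies over a singular point. Then it is a coordinate torus in one of the
  charts \eqref{eq:charts}, and its units are constants times monomials in the
  coordinates that do not vanish on it. By Lemma \ref{lem:orders}(3), each coordinate
  agrees with an element of $\Lambda$ up to a unit pulled back from a neighborhood of
  the singular point. Such a unit is constant on $S$. All three claims follow.

  In the remaining case, $S$ is a stratum of a boundary divisor $D\subset\oM(3,6)$ and
  is not a singular point. We proceed in three steps.

  \emph{Step 1: the claims hold on $D$, with $\cO^*(D^\circ)$ in place of $\Lambda$.}
  First recall why they hold on $\oM_{0,n}$. A stratum is a product of spaces
  $M_{0,m}$. It is thus an arrangement complement, with units generated by constants
  and cross-ratios of four special points on one component of the curve. Choosing a
  marked point at or beyond each of the four special points extends such a cross-ratio
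  to $\oM_{0,n}$. Similarly, given a node, choose two further special points on each
  of the two adjacent components. A cross-ratio of four marked points at or beyond
  these is a local equation for the divisor of that node. This settles $\oM_{0,6}$ and
  $(\oM_{0,4})^3$.

  Now let $D=\oM_{0,5}\times_{\oM_{0,4}}\oM_{0,5}$. A stratum over a boundary point of
  $\oM_{0,4}$ is a product of strata of the two factors. A stratum over $M_{0,4}$ is
  $M_{0,4}$, $M_{0,5}$, or
  \[
    \{(t,s,s') : t\neq0,1,\ \ s,s'\neq0,1,t\}.
  \]
  Each is an arrangement complement whose units are generated by those of the strata
  in the two factors. This gives (1) and (2). The three points at which neither map
  $\oM_{0,5}\to\oM_{0,4}$ is smooth are singular on $D$, hence on $\oM(3,6)$. So we may
  assume that the second map is smooth along $S$. Near $S$, the boundary of $D$ then
  consists of the smooth pullback of the boundary of the first factor, and possibly
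  the pullback of a marked section of the second. Hence (3) also follows from the
  factors.

  \emph{Step 2: every unit on $D^\circ$ is the restriction of an element of
    $\Lambda$.}
  Pieces are limits of arrangements. So if four lines meet $\ell_i$ in distinct points
  in some piece, the corresponding cross-ratio on $\oM(3,6)$ can be evaluated in that
  piece. We go through the cases (a)--(c) following Theorem \ref{thm:luxton}.

  In (a), write the six marked lines through $O$ as $\infty,0,1,s_1,s_2,s_3$, with
  $\ell_l,\ell_m,\ell_n$ first. Projection from $O$ takes the five points on a side of
  the triangle to $\infty,0,1$ and two of the $s_\nu$. Every pair of the $s_\nu$ occurs,
  so $(*)$ gives all the generators $s_\nu$, $1-s_\nu$, $s_\nu-s_{\nu'}$. In (b), the
  units come from the two factors. On $M(3,5)$ they are generated by
  $a,c,1-a,1-c,a-c$, which are products of cross-ratios of the five lines by the proof
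  of Proposition \ref{prop:interior}. On the other factor we apply $(*)$ to $\ell_i$.
  In (c), the three coordinates are themselves cross-ratios.

  \emph{Step 3: lifting.}
  Let $D,D_1,\dots,D_r$ be the boundary divisors containing $S$. Near each point of $S$,
  an element $u\in\Lambda$ with $\ord_Du=0$ is a unit times a monomial in equations of
  $D_1,\dots,D_r$. By normal crossings, the exponents are the orders of $u|_D$ along the
  divisors $D_\nu\cap D$. Hence lifting the functions of Step 1 by Step 2 proves (2),
  and proves (3) for $D_1,\dots,D_r$. For $D$ itself, take a cross-ratio of order one
  along $D$ and divide by suitable powers of the equations just found.
\end{proof}

\section{Intersection theory of small resolutions} \label{sec:small}

\begin{theorem}[Schock {\cite[Section 4]{Sch1}}] \label{thm:main}
  Let $X=\wM_{S_1,S_2}(3,6)$, for any partition $S_1,S_2$ of the singular points.
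  \begin{enumerate}
  \item The ring $A^*(X)$ is the quotient of the polynomial ring over $\bZ$ on the 65
    boundary divisors by the ideal of the following relations.
    \begin{enumerate}
    \item (Linear relations) $f^*(0)=f^*(1)=f^*(\infty)$, for every map $f$ in
      \eqref{eq:f}.
    \item (Multiplicative relations) The product of any boundary divisors with empty
      intersection in $X$ is zero.
    \end{enumerate}
  \item The groups $A^0(X),\dots,A^4(X)$ are free, of ranks
    \[
      1,\quad51,\quad127+|S_2|,\quad51,\quad1 .
    \]
  \item The group $\Pic X$ is the free abelian group on the boundary divisors modulo the
    linear relations. It has a basis consisting of the 15 divisors $D_{ij,klmn}$, the
    30 divisors $D_{ij,kl,mn}$, and
    \[
      D_{156,234},\ D_{256,134},\ D_{345,126},\ D_{346,125},\ D_{356,124},\ D_{456,123}.
    \]
  \item If $\Bbbk=\bC$, the cycle class map $A_*(X)\to H_*(X,\bZ)$ is an isomorphism.
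  \end{enumerate}
\end{theorem}

\begin{remark} \label{rem:relations}
  We have $\dv f=f^*(0)-f^*(\infty)$ and $\dv(1-f)=f^*(1)-f^*(\infty)$. So the linear
  relations span the group $\dv\Lambda$, and Lemma \ref{lem:orders}(1) makes them
  explicit. By Section \ref{sec:resolutions}, the multiplicative relations are generated
  by the products of pairs that are disjoint in $\oM(3,6)$, the products $G_1G_2$ for
  $P\in S_1$, and the products $F_1F_2F_3$ for $P\in S_2$.
\end{remark}

\subsection{General results}

\subsubsection{The cycle complex}

Let $Y$ be a scheme of finite type over $\Bbbk$, and let $K_n$ denote Milnor $K$-theory.
Thus $K_n=0$ for $n<0$, $K_0=\bZ$, and $K_1$ is the multiplicative group. Rost's cycle
complex has terms
\[
  C_{p,n}(Y)=\bigoplus_{y\in Y,\ \dim\overline{\{y\}}=p}K_n(\Bbbk(y))
\]
and differentials $C_{p,n}\to C_{p-1,n-1}$. Write $H_{p,n}(Y)$ for its homology. We need
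three standard facts \cite[Sections 3 and 5, Proposition 8.6]{Rost}; see also
\cite[Chapter IX]{EKM}.
\begin{enumerate}
\item[(K1)] The differential $C_{p+1,1}\to C_{p,0}$ sends a rational function to its
  divisor. Hence $H_{p,0}(Y)=A_p(Y)$, and $H_{d,1}(Y)=\cO^*(Y)$ if $Y$ is smooth of pure
  dimension $d$.
\item[(K2)] For $Z\subset Y$ closed, $C(Z)$ is a subcomplex of $C(Y)$ with quotient
  $C(Y\setminus Z)$. Hence there is a long exact sequence
  \[
    H_{p,n}(Z)\to H_{p,n}(Y)\to H_{p,n}(Y\setminus Z)\to H_{p-1,n-1}(Z).
  \]
\item[(K3)] (Homotopy invariance) $H_{p,n}(\bA^d)=0$ for $p<d$.
\end{enumerate}

\begin{definition}
  A scheme $Y$ of pure dimension $d$ is \emph{acyclic} if $H_{p,n}(Y)=0$ for all $p<d$
  and $n\le1$.
\end{definition}

\begin{lemma} \label{lem:deletion}
  If $Y$ is acyclic and $Z\subset Y$ is closed, acyclic and of pure codimension one, then
  $Y\setminus Z$ is acyclic. In particular, arrangement complements are acyclic.
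\end{lemma}

\begin{proof}
  For $p<\dim Y$ and $n\le1$, the two neighbors of $H_{p,n}(Y\setminus Z)$ in (K2) vanish.
  For the second claim, start from (K3) and induct on the number of hyperplanes. Deleting
  one more hyperplane removes the complement, inside that hyperplane, of an arrangement
  with fewer members.
\end{proof}

\subsubsection{Chow groups of a stratified variety}

For the next two statements, let $X$ be any smooth variety with a simple normal crossings
divisor $\sum D_j$. Assume that each intersection $D_\sigma=\bigcap_{j\in\sigma}D_j$ is
irreducible or empty, where $D_\emptyset=X$. The nonempty $D_\sigma$ are then the closures
of the strata.

\begin{lemma} \label{lem:cells}
  If all strata $S$ are acyclic, then for each $p$ the sequence
  \[
    \bigoplus_{\dim S=p+1}\cO^*(S)\xrightarrow{\ \dv\ }
    \bigoplus_{\dim S=p}\bZ\cdot[\overline S]\longrightarrow A_p(X)\longrightarrow0
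  \]
  is exact.
\end{lemma}

\begin{proof}
  Let $X_q$ be the union of the strata of dimension at most $q$, and let
  $U_q=X_q\setminus X_{q-1}$. By (K2) we have an exact sequence
  \[
    H_{p+1,1}(U_q)\to A_p(X_{q-1})\to A_p(X_q)\to A_p(U_q).
  \]
  For $q>p+1$ both outer terms vanish, so $A_p(X)=A_p(X_{p+1})$. For $q=p+1$ the last term
  vanishes, the first is $\cO^*(U_{p+1})$, and $A_p(X_p)$ is free on the closures of the
  $p$-dimensional strata.
\end{proof}

\subsubsection{The ring structure}

\begin{proposition} \label{prop:criterion}
  Suppose that all strata are acyclic. Let $\Lambda$ be a group of units on
  $X\setminus\bigcup D_j$ such that every stratum satisfies (2) and (3) of Proposition
  \ref{prop:strata}. Put $\xi_\sigma=\prod_{j\in\sigma}\xi_j$ and
  $\lambda_u=\sum_j\ord_{D_j}(u)\,\xi_j$, and let
  \[
    R=\bZ[\xi_j]\big/\bigl(\xi_\sigma\text{ for }D_\sigma=\emptyset,\ \
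    \lambda_u\text{ for }u\in\Lambda\bigr).
  \]
  Then $\xi_j\mapsto[D_j]$ defines an isomorphism $\varphi:R\to A^*(X)$.
\end{proposition}

\begin{proof}
  The relations hold in $A^*(X)$, and $\varphi(\xi_\sigma)=[D_\sigma]$ by transversality.

  The $\xi_\sigma$ span $R$, by the argument familiar from toric varieties. Take a monomial
  with support $\sigma$ that is divisible by $\xi_i^2$. We may assume
  $D_\sigma\neq\emptyset$. Let $u\in\Lambda$ define $D_i$ near the open stratum of
  $D_\sigma$. The relation $\lambda_u=0$ expresses $\xi_i$ in terms of the $\xi_j$ with
  $j\notin\sigma$. Substituting for one factor $\xi_i$ gives monomials of the same degree
  and larger support. This process terminates.

  Next we claim that $[D_\sigma]\mapsto\xi_\sigma$ defines a homomorphism of groups
  $\psi:A^*(X)\to R$. By Lemma \ref{lem:cells}, we need only consider the divisor of a unit
  $v$ on the open stratum of some $D_\tau$. By hypothesis, $v$ is the restriction of some
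  $u\in\Lambda$ with $\ord_{D_j}u=0$ for $j\in\tau$. By transversality,
  \[
    \dv v=\sum_{j\notin\tau}\ord_{D_j}(u)\,[D_{\tau\cup\{j\}}].
  \]
  This is sent to $\xi_\tau\lambda_u=0$, proving the claim. The maps $\varphi$ and $\psi$
  are mutually inverse on generators.
\end{proof}

\subsection{Presentation of the Chow ring}

From now on $X=\wM_{S_1,S_2}(3,6)$. Its boundary strata are acyclic by Proposition
\ref{prop:strata}(1) and Lemma \ref{lem:deletion}. Its interior is
$V\setminus(Q_1\sqcup Q_2)$, where $V$, $Q_1$ and $Q_2$ are arrangement complements, so it
is acyclic by the same lemma. Proposition \ref{prop:criterion} therefore applies. In view
of Remark \ref{rem:relations}, this proves Theorem \ref{thm:main}(1).

\subsection{Remaining results}

\subsubsection{Picard groups}

Part (1) gives $\Pic X=\bZ^{65}/\dv\Lambda$. For a triple $I$, write $E_I=D_{I^c,I}$, where
$I^c$ is the complementary triple. By Lemma \ref{lem:orders}(1), the order along $E_I$ of a
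Pl\"ucker monomial in $\Lambda$ is the exponent of $p_I$.

Let $I\notin\mathcal N$, and write $u_I\in\Lambda$ as a constant times a Pl\"ucker monomial.
Unique factorization in $\Bbbk[a,b,c,d]$ shows that $p_I$ has exponent one, and that every
other $p_J$ with $J\notin\mathcal N$ has exponent zero. So the 14 relations $\dv u_I$, which
generate $\dv\Lambda$, exactly eliminate the 14 divisors $E_I$ with $I\notin\mathcal N$. The
remaining 51 divisors form a basis, and they are the ones listed in part (3).

\subsubsection{Homological results}

We use the diagonal argument of Ellingsrud and Str\o mme \cite{ES}. Each stratum $S$ is open
in an affine space, so $A_*(X)\to A_*(S\times X)$ is surjective
\cite[Propositions 1.8 and 1.9]{Ful}. By excision, $A_*(X\times X)$ is generated by product
classes. Write the class of the diagonal as $\sum a_i\times b_i$. The diagonal acts as the
identity correspondence, so
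\[
  \gamma=\sum_i\Bigl(\int_X\gamma\cdot a_i\Bigr)\,b_i
\]
for every $\gamma$ in $A^*(X)$. The same formula holds in $H^*(X,\bZ)$ over $\bC$, and in
$\ell$-adic cohomology in general.

The formula in cohomology shows that the cycle class map is surjective. The formula in
$A^*(X)$ shows that a numerically trivial class is zero. Hence the cycle class map is
injective, $A^*(X)$ is torsion-free, and the intersection pairing is nondegenerate. This
proves part (4). Likewise $A^*(X)\otimes\bQ_\ell\cong H^*(X,\bQ_\ell)$ over any $\Bbbk$.

\subsubsection{Ranks of Chow groups}

By nondegeneracy, $\rk A^4=\rk A^0=1$ and $\rk A^3=\rk A^1=51$. The ranks sum to the Euler
characteristic $\chi(X)$, which we compute by adding over strata. Recall that
$\chi(M_{0,n})=-1,2,-6$ for $n=4,5,6$.

The variety $V$ is the complement in $(M_{0,4})^4$ of the four diagonals $a=b$, $b=d$, $d=c$,
$c=a$. Inclusion--exclusion gives $\chi(V)=1+4+6+4-1=14$. Therefore
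$\chi(M(3,6))=14-2(-6)=26$.

For a boundary divisor $D\subset\oM(3,6)$, let $e_D(t)=\sum\chi(S)\,t^{\codim_DS}$, summed over
the strata $S\subset D$ other than the singular points. Then
\begin{align*}
  e_{D_{ijk,lmn}}&=-6+40t-105t^2+105t^3,\\
  e_{D_{ij,klmn}}&=-(4t-2)^2+3t(5t-2)^2-3t^3=-4+28t-76t^2+72t^3,\\
  e_{D_{ij,kl,mn}}&=(3t-1)^3-t^3=-1+9t-27t^2+26t^3 .
\end{align*}
The first line counts the boundary strata of $\oM_{0,6}$: 15 copies of $M_{0,5}$, 10 of
$(M_{0,4})^2$, 105 of $M_{0,4}$, and 105 points. In the second, a smooth fiber of
$\oM_{0,5}\to\oM_{0,4}$ contributes $4t-2$, and each of the three nodal fibers contributes
$5t-2$. The subtracted cubic terms remove the singular points. Summing over the 65 divisors
gives
\[
  -210+1490t-4050t^2+3960t^3 .
\]
A stratum of codimension $m$ in the smooth locus has been counted $m$ times. Adding the
interior and the exceptional fibers, we obtain
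\[
  \chi(X)=26+(-210+745-1350+990)+2|S_1|+3|S_2|=231+|S_2| .
\]
Hence $\rk A^2(X)=127+|S_2|$. This completes the proof of Theorem \ref{thm:main}. \qed

\section{Intersection theory of $\oM(3,6)$} \label{sec:singular}

Here $A^*(\oM(3,6))$ is the operational Chow ring \cite[Chapter 17]{Ful}. Following
\cite{Sch1}, consider the 50 divisors
\begin{align*}
  \delta_{ijk,lmn}&=D_{ijk,lmn},\\
  \delta_{ij,k,lmn}&=D_{ij,klmn}+D_{kl,ij,mn}+D_{km,ij,ln}+D_{kn,ij,lm}\qquad(k<l,m,n),\\
  \delta_{ij,kl,mn}&=D_{ij,kl,mn}-D_{kl,ij,mn}.
\end{align*}
In the last line we take one divisor, with either sign, for each singular point. Near a
singular point, each $\delta$ is $0$, $F_\beta+G_\alpha$ or $\pm(G_1-G_2)$. So each is Cartier
by Theorem \ref{thm:luxton}(3).

\begin{theorem}[Schock {\cite[Section 5]{Sch1}}] \label{thm:singular}\
  \begin{enumerate}
  \item Pullback embeds $A^*(\oM(3,6))$ in $A^*(\wM_1(3,6))$. The image contains everything in
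    degrees other than one. In degree one it consists of the classes of degree zero on all 15
    lines $L_P$.
  \item The groups $A^1,A^2,A^3$ of $\oM(3,6)$ have ranks $36,127,51$.
  \item The group $A^1(\oM(3,6))$ equals $\Pic\oM(3,6)$, and is the free abelian group on the
    $\delta$'s modulo the linear relations. The 30 divisors $\delta_{ij,k,lmn}$,
    $\delta_{ij,kl,mn}$ and the six divisors displayed in Theorem \ref{thm:main}(3) form a basis.
  \item The ring $A^*(\oM(3,6))$ is generated in degree one.
  \end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:singular}}

Write $A^*=A^*(\wM_1(3,6))$.

\subsubsection{The subring}

As in \cite{Sch1}, we use a theorem of Kimura \cite[Theorem 3.1]{Kim}, in the following special
case. Suppose $\pi:\widetilde Y\to Y$ is proper and birational, and is an isomorphism outside
finitely many closed points of $Y$. Then $\pi^*$ is injective on operational Chow rings, and a
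class of positive degree lies in its image exactly when it restricts to zero on the fibers over
those points. Our fibers are the lines $L_P$, on which all classes of degree at least two vanish.
This proves (1).

\subsubsection{Picard group and ranks}

For each singular point $P$, let $G_P$ be one of the two divisors $G_1,G_2$ through it. The
$\delta$'s and the $G_P$ together form a basis of the free group on the boundary divisors. The
$\delta$'s have degree zero on each exceptional line, being pulled back from Cartier divisors. By
\eqref{eq:charts}, $G_P$ has degree one on $L_P$ and misses the other lines. Therefore a sum of
boundary divisors has degree zero on all the lines exactly when it is a combination of the
$\delta$'s.

The presentation and the basis in (3) now follow from Theorem \ref{thm:main}(3). By normality,
$\Pic\oM(3,6)$ injects into $A^1$. Its image lies in $A^1(\oM(3,6))$ and contains the $\delta$'s, so
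the two groups agree. This proves (3), and (2) follows from Theorem \ref{thm:main}(2).

\subsubsection{Generators}

Let $W=A^1(\oM(3,6))$, so that $A^1=W+\sum_P\bZ G_P$. Fix $P$, write $G=G_P$, and let $G'$ be the
other divisor of its kind through $P$. By \eqref{eq:charts}, $G\subset\wM_1(3,6)$ maps
isomorphically onto its image $(\bP^1)^3$.

The group $\Pic G$ is generated by the six boundary components of $(\bP^1)^3$ that miss $P$. By
Theorem \ref{thm:luxton}(2) and (3), each of these is $E\cap G$ for a divisor $E$ of the form
$D_{ijk,lmn}$. Such an $E$ misses $G'$, since otherwise it would contain the point $P$ where $G$ and
$G'$ meet in $\oM(3,6)$. Consequently $G\cdot A^1$ is spanned by classes
\[
  E\cdot G=E\cdot(G-G')\in W\cdot W .
\]
Since $A^*$ is generated in degree one, we get $A^2=A^1\cdot A^1=W\cdot W$. For $n\geq3$ it follows
that $A^n=W\cdot W\cdot A^{n-2}\subset W\cdot A^{n-1}$. By induction, $A^n$ is spanned by products of
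elements of $W$ for all $n\ge2$. This proves (4). \qed

\end{document}
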